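# Search versus Decision for Fair Election Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hemaspaandra, Hemaspaandra, and Menton showed that if $\mathrm P\neq\mathrm{NP}\cap\mathrm{coNP}$, then each of twelve manipulation, bribery, and control actions has an election system for which deciding whether an attack exists is easy but finding one is hard. Their systems vary with the action and read boolean formulas out of the candidates' names. We obtain all twelve separations in a single system that is anonymous, neutral, monotone, and Pareto optimal: absolute-majority voting with a special tie-breaking rule. Its twelve search problems can be made equivalent to any prescribed total NP search problem. We also determine exactly when Condorcet consistency can be added to these axioms. It can for ten of the actions. It cannot for the other two, because constructive control by partition of voters is NP-hard for every Condorcet-consistent system.

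## 1 Introduction

An attacker who learns that an election can be swung still has to find out how to swing it. Hemaspaandra, Hemaspaandra, and Menton [HHM12] proved that the second task can be harder than the first. Assuming $\mathrm P\neq\mathrm{NP}\cap\mathrm{coNP}$, they gave, for each of twelve standard actions, a system whose winner and decision problems are in P but whose search problem has no polynomial-time solution. They also showed that search reduces to decision for the remaining standard actions, and they identified the exact hypothesis that their separations need.

So what remains to be improved is the class of election systems. None of their systems treats the candidates equally, none always elects a candidate whom every voter ranks first, and several ignore the votes. One might hope that the basic axioms of voting theory rule such separations out.

This paper settles that question for several standard axioms. We call a system *fair* if it is anonymous, neutral, monotone, and Pareto optimal. Our contributions are the following.

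- One fair system, which always elects a majority winner, separates search from decision for all twelve actions at once. The complexity of its search problems can be prescribed exactly. For example, all twelve can be PPAD-complete, or equivalent to factoring, while all twelve decision problems are in P. For manipulation and bribery, a tie-breaking rule for plurality suffices.
- For ten of the twelve actions, the separation occurs in fair, Condorcet-consistent systems.
- For the other two, it occurs in no Condorcet-consistent system, fair or otherwise. This result needs no complexity hypothesis.

## 2 Preliminaries

### Elections

An election $(C,V)$ has $m$ candidates and a list of $n$ votes, each a linear order on $C$. An election system maps it to a set of winners. As in [HHM12], this set may be empty. In a subelection, votes are restricted to the candidates taking part.

The *top* of a vote is its first candidate, and a *$c$-vote* is a vote with top $c$. Candidate $c$ *beats* $d$ if more than half of the votes rank $c$ above $d$. A *majority winner* tops more than half of the votes. A *Condorcet winner* beats every other candidate. In a *dead heat*, two candidates each top exactly half of the votes.

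A system is

- *anonymous* if it ignores the voters' names and order;
- *neutral* if it commutes with renaming the candidates;
- *monotone* if moving a winner up in a vote, with nothing else changed, leaves it a winner;
- *Pareto optimal* if, for $n\geq1$, no candidate is ranked above a winner in every vote;
- *weakly resolute* if it never has two winners;
- *majority-consistent* (*Condorcet-consistent*) if a majority (Condorcet) winner is always the only winner.

### Manipulative Actions

A constructive action aims to make a given candidate $p$ a winner, and a destructive action aims to prevent this. In the unique-winner model, "a winner" becomes "the only winner." We use that model only where we say so.

In *manipulation* the attacker chooses the votes of specified additional voters. In *bribery* it may change any votes, up to a given number. In both cases we call the votes it sets *free*.

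In *partition of voters* it splits $V$ into two parts, and each part holds a first round over $C$. In *run-off partition of candidates* it splits $C$, and each part holds a first round. In *partition of candidates* only the first part holds a first round, and the second part advances directly. The survivors then meet in a final round, in which all of $V$ votes. Under ties promote (TP) all first-round winners survive, and under ties eliminate (TE) only unique winners do.

*The twelve actions* are those of [HHM12, Theorem 3.1]:

- constructive and destructive manipulation and bribery;
- constructive and destructive control by partition of voters, under TP and TE;
- constructive control by partition and by run-off partition of candidates, under TP and TE.

The decision problem asks whether a successful action exists. The search problem asks for one, or for the answer "no" if there is none.

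### Search Problems and Reductions

A problem in TFNP [MP91] is a polynomial-time decidable, polynomially balanced relation $R$ in which every $x$ has a *solution*, that is, a $y$ with $R(x,y)$. One search problem *reduces* to another if there are polynomial-time functions $f$ and $g$ such that $g(x,s)$ solves $x$ whenever $s$ solves $f(x)$. Two problems are *equivalent* if each reduces to the other.

Suppose the winner problem and the $\mathcal A$-decision problem of a system $\mathcal E$ are in P. We say that $\mathcal E$ *separates* for the action $\mathcal A$ if its $\mathcal A$-search problem is not solvable in polynomial time. We say that $\mathcal E$ *realizes* $R$ for $\mathcal A$ if that search problem is equivalent to $R$.

## 3 Results

Table 1 gives an overview. The theorems are proved in Section 4.

| Action | Fair and majority-consistent (one system for all rows) | Fair and Condorcet-consistent |
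|---|---|---|
| manipulation, constructive and destructive | any | any |
| bribery, constructive and destructive | any | any |
| partition of voters, constructive, TP and TE | any | NP-hard |
| partition of voters, destructive, TP and TE | any | any |
| partition of candidates, constructive, TP and TE | any | any |
| run-off partition of candidates, constructive, TP and TE | any | any |

Table 1: **Results summary.** "Any" means that every TFNP problem is realized by some system of the given kind. "NP-hard" means that the decision problem is NP-hard for every such system.

### 3.1 Cases Where Decision Is Easy but Search Is Hard

Our main result is the following.

**Theorem 3.1** *For every $R\in\mathrm{TFNP}$ there is a fair, weakly resolute election system $\mathcal E_R$ that realizes $R$ for all twelve actions, in both winner models. It elects the majority winner whenever there is one, and it elects nobody who tops fewer than half of the votes.*

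Thus $\mathcal E_R$ differs from absolute-majority voting only when some candidate has exactly half of the first places.

**Corollary 3.2** *The following are equivalent, and they hold if $\mathrm P\neq\mathrm{NP}\cap\mathrm{coNP}$.*

1. *Some TFNP problem is not solvable in polynomial time.*
2. *One fair, majority-consistent system separates for all twelve actions.*
3. *Some system separates for one of the twelve actions.*

**Proof.** Theorem 3.1 shows that 1 implies 2, and 2 clearly implies 3. The search problem in 3 is itself in TFNP, so 3 implies 1. If $L\in(\mathrm{NP}\cap\mathrm{coNP})-\mathrm P$, then finding a certificate for $x\in L$ or for $x\notin L$ witnesses 1 [BD76]. ❑

The next theorem gives a system that always has a winner.

**Theorem 3.3** *For every $R\in\mathrm{TFNP}$ there is a fair system that always elects a nonempty set of plurality winners and realizes $R$ for constructive and destructive manipulation and bribery.*

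**Theorem 3.4** *Let $\mathcal A$ be any of the twelve actions other than constructive control by partition of voters. For every $R\in\mathrm{TFNP}$, some fair, Condorcet-consistent system realizes $R$ for $\mathcal A$.*

The main difficulty is keeping decision in P on *all* inputs. A neutral system must read an instance $x$ of $R$ from the votes. A damaged copy of a hard input might then let the attacker express only some strings $y$, and deciding whether one of those solves $x$ could be NP-hard. We arrange that such an input is either hopeless or open to an easy attack that bypasses $R$. We also confine the different parts of the construction to different election sizes, which limits their interaction.

### 3.2 Cases Where Search Reduces to Decision

The two actions missing from Theorem 3.4 are true exceptions.

**Theorem 3.5** *For every Condorcet-consistent election system, constructive control by partition of voters is NP-hard, under TP and TE and in both winner models. If the winner problem is in P, the search problem therefore polynomial-time Turing reduces to the decision problem.*

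Nothing is assumed about what the system does when there is no Condorcet winner. Theorems 3.4 and 3.5 together give a complete classification.

**Corollary 3.6** *Assume the conditions of Corollary 3.2, and let $\mathcal A$ be one of the twelve actions. Some fair, Condorcet-consistent system separates for $\mathcal A$ if and only if $\mathcal A$ is not constructive control by partition of voters.*

## 4 Proofs

### 4.1 Proofs for Section 3.1

A *scale* is a number $k=100^j$ with $j\geq1$. Its *type* is the element of $\{1,\dots,5\}$ congruent to $j$ modulo 5.

We first replace the given problem $R_0$ by a padded version $R$, whose solutions satisfy $|y|=|x|$. Suppose $x\in x_010^*$ and $|x|$ exceeds the bound on solution lengths for $x_0$. Then $R(x,y)$ holds if $y$ or its bitwise complement lies in $y_010^*$ for a solution $y_0$ of $x_0$. For all other $x$, every $y$ of length $|x|$ is a solution. The problem $R$ reduces to $R_0$, and $R_0$ reduces to $R$ using only lengths that are scales of any one chosen type. Solutions of $R$ are closed under complement.

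Each proof has two halves. The *algorithm* decides in polynomial time whether success is possible. On a positive input it either finds a successful action or names an $x$ from any solution of which one can be built in polynomial time. The *hard instance* is a positive input, built from $x$, on which every successful action reveals a solution of $x$. We ignore inputs with no voters or at most two candidates, since up to symmetry they have only polynomially many actions.

#### 4.1.1 The System $\mathcal E_R$

A *contender* is a candidate $w$ that tops exactly $h=n/2\geq1$ votes. Given $w$, let $U$ be $V$ with $w$ deleted from every vote. Split $U$ into $A$, which comes from the $w$-votes, and the remainder $B$. Positions in these votes are counted from the top, after deleting $w$. The following notions are relative to a scale $k$.

**Solved profiles.** For a set $W$ of orders, $\mathrm{agree}(W)$ is the $k$-bit string whose $i$th bit is 1 exactly if all orders in $W$ have the same candidate in position $i+3$. Let $x(U)=\mathrm{agree}(W)$, where $W$ is the set of orders occurring at least twice in $U$. We call $U$ *solved* if the number of distinct last-place candidates in $U$ is odd and $R(x(U),\mathrm{agree}\{u,v\})$ holds for some $u,v\in U$.

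**Puzzles and keys.** For $x\in\{0,1\}^k$, the *puzzle* $\Pi_x$ is
$$\{4k+4i+2x_i+\beta : 1\leq i\leq k,\ \beta\in\{0,1\}\}.$$
A *key* is a set $\{4k+4i+2x_i+y_i:1\leq i\leq k\}$ with $R(x,y)$. A key inside $\Pi_x$ reveals a solution of $x$, and its complement in $\Pi_x$ is also a key. A list of numbers *fits* if they are distinct and lie in one puzzle. A list fits if all its sublists of length at most two do.

**Coded elections.** The election is *coded* for $w$ if there is a candidate $z$ such that

- $z$ is second in every vote of $B$;
- every vote of $A$ ranks every top of $B$ above $z$, but not first; and
- the positions of $z$ in the votes of $A$ fit.

These positions form the *code*.

**Leading.** We say $w$ *leads* if it is in a dead heat with some $r$, every $w$-vote ranks $r$ last, and no vote has $w$ in its last two places.

**Words.** The election *spells* $(s_1,\dots,s_\ell)$ for $w$ if there are candidates $a,b$ and nonempty sequences $S_i$ of lengths $s_i$, called *blocks*, such that

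- every vote of $A$ is $S_1\cdots S_\ell\,a\,b$; and
- $B$ consists of copies of $a\,b\,S_\ell\cdots S_1$ and $b\,a\,S_\ell\cdots S_1$, with both occurring.

Let $e(0)=(1,2)$ and $e(1)=(2,1)$, and extend $e$ to strings by concatenation. For $|x|=k$, the *long word* for $x$ is $2,e(x)$ followed by $2k+1$ twos. A *short word* is $2,e(x),e(y),1$ with $R(x,y)$. Both have $\ell=4k+2$ entries.

Let $I_k=[k/2,k]\cup[3k/2,2k]$. In $\mathcal E_R$ a majority winner wins, and a contender $w$ wins if one of the following clauses holds. Nobody else wins.

| Clause | Type of $k$ | Size | Condition |
|---|---|---|---|
| 1 | 1 | $m=10k$, $n=k$ | $B$ has at least two distinct tops, $U$ has no majority winner, and $U$ is solved |
| 2 | 2 | $m=10k$, $n=k$ | $B$ has at least two distinct tops, $U$ has no majority winner, and $U$ is not solved |
| 3 | 3 | $m=10k$, $h\in I_k$ | coded, the tops of $B$ are pairwise distinct, and the code is not a key |
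| 4a | 4 | $m=10k$, $h=1$ | $w$ leads |
| 4b | 4 | $m=10k$, $h=k$ | $w$ leads, and if all votes of $A$ have the same top $z$, then the positions of $z$ in $B$ form a key |
| 4c | 4 | $m=10k$, $h=2k-1$ | coded, and $B$ has at least three distinct tops |
| 5 | 5 | $m\in\{7k+7,\,6k+6\}$, $n=k$ | spells a long or a short word, respectively |

A size $(n,m)$ is *active* if it appears in the table.

**Lemma 4.1**

1. *$\mathcal E_R$ is fair and weakly resolute, and its winner problem is in P.*
2. *Only clauses 4a and 4b can elect a candidate in a dead heat.*
3. *If $w$ wins by a clause, then $U$ has no majority winner. For clause 5, $U$ has no Condorcet winner.*
4. *Each active $m$ belongs to one scale. For fixed $n$, no two active values of $m$ are consecutive, and there is more than one only if $n=2$ or $n$ is a scale of type 5.*

**Proof.** Parts 2 and 4 can be read from the table. In part 3, clauses 1 and 2 are explicit. In a coded election no candidate tops votes of both $A$ and $B$. If $w$ leads, its rival tops exactly half of $U$. In clause 5, both $a$ and $b$ tie with every block member.

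Anonymity, neutrality, and polynomial time are clear. Every winner tops a vote, which gives Pareto optimality. Two winners would be in a dead heat in which both lead, and that is impossible. Finally, move a winner $w$ up. If it gains a first place, it is a majority winner. Otherwise $A$ and $B$ are unchanged, and $w$ still leads if it did before. ❑

By weak resoluteness, TP and TE coincide for $\mathcal E_R$, and so do the two winner models. The next lemma says that one free vote controls whether $U$ is solved.

**Lemma 4.2** *Let $U_0$ consist of $k-1$ orders on $10k-1$ candidates, and let $u\in U_0$. In polynomial time one can add an order that makes $U_0$ unsolved. Given a solution $y$ of $x(U_0)$, one can add an order that makes it solved. In both cases we may require the new top either to be the top of $u$ or to top no order of $U_0$.*

**Proof.** Reserve the candidates in positions $4,\dots,k+3$ of $u$. Fill the first, second, and last positions with distinct unreserved candidates as follows. Choose the top as required. Choose a second candidate that is second nowhere in $U_0$, so that the order is new and $x(U_0)$ is preserved. Put last either the last candidate of $u$ or one that is last nowhere, whichever gives the desired parity.

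To make the profile solved, also copy position $i+3$ from $u$ when $y_i=1$, and fill it with an unused unreserved candidate when $y_i=0$. Complete the order arbitrarily. ❑

#### 4.1.2 Theorem 3.1, Manipulation and Bribery Cases

The clauses matter only when the attacker's best effort leaves $p$ with exactly half of the first places.

**Proof.** If no vote can be free, we run the winner algorithm. So assume that at least one can.

*Destructive algorithm.* Rank $p$ last in all free votes, bribing as many $p$-votes as allowed. This settles the matter unless $p$ is left with exactly half of the first places. In that case $B$ contains a free vote, and we can always succeed by rewriting it with $p$ still last. Clauses 4a and 4b already fail. For clauses 1 and 2, use Lemma 4.2. For clauses 3, 4c, and 5, begin the vote with two candidates that are not in the first two positions of some other fixed vote of $B$.

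*Constructive algorithm.* The only unclear case is that the largest number of first places $p$ can obtain is exactly $h=n/2$. All free votes must then rank $p$ first, and a briber must spend its whole budget on votes that are not $p$-votes. So we are given a part $A_0$ of $A$ with $|A_0|<h$, and a pool of other votes. We must choose $h$ pool votes as $B$ and may complete $A$ freely. (In manipulation the pool has exactly $h$ votes.) At an inactive size we reject. Otherwise the size determines the clause.

*Clauses 1 and 2.* Try each pair of pool votes with different tops. Extend it greedily to $B$, never letting a candidate top more than $h$ votes of $A_0\cup B$. If some pair extends, give the free orders unused tops and build the last one by Lemma 4.2.

*Clauses 3 and 4c.* Try each $z$ whose positions in $A_0$ fit. A pool vote is usable if it has $z$ second and every vote of $A_0$ ranks its top above $z$ but not first. We need $h$ usable votes with the required number of distinct tops, which is easy to test.

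Given those, begin each free order with a candidate that is neither $z$ nor a top of $B$, continue with the tops of $B$, and put $z$ in an unused position of a puzzle containing the positions from $A_0$. Since $h\geq2$ and at least one order is free, we can make the code contain both numbers belonging to some index $i$. It is then not a key.

*Clauses 4a and 4b.* Try each $r$ that is last throughout $A_0$. We need $h$ pool $r$-votes that do not have $p$ in their last two places. Rank $r$ last in the free votes. For 4b, also make two tops of $A$ differ.

*Clause 5.* Try each pair of pool orders as the two orders of $B$, and check that they have the right form and at least $h$ copies in total. If $A_0\neq\emptyset$, it determines $A$, and we test the clause. Otherwise we can choose $A$ to spell any word of the right size. We use a word for $x=0^k$, with a solution of $0^k$ if the word must be short.

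*Hard instances.* Given $x$ of length $k$, choose three orders on $10k-1$ candidates that begin $abc$, $bca$, and $cab$ and have agreement string $x$. Let $U_x$ contain $0.4k$, $0.3k$, and $0.3k$ copies of them. After any one vote is changed, the resulting $U$ still has $x(U)=x$, and no candidate tops as many as $k/2$ of its votes.

For constructive bribery, take $k$ of type 1. Insert $p$ first in $k/2-1$ votes and last in the rest, and allow one bribe. For destructive bribery, do the same with $k$ of type 2 and $k/2+1$ first places. For manipulation, replace one voter by a manipulator: one who ranks $p$ last in the constructive case, and one who ranks $p$ first in the destructive case.

In each case an action succeeds exactly if it makes $p$ a contender and $U$ solved. Such an action exists by Lemma 4.2. Trying all pairs of votes in the result yields a solution of $x$. ❑

#### 4.1.3 Theorem 3.1, Partition of Voters Cases

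Call a partition *small* if one part has at most four votes. Both algorithms first try all small partitions, so in describing them we assume that these fail. A partition is *balanced* for a contender if the contender tops exactly half of each part. In every other partition it is a majority winner of one part.

**Proof, destructive case.** *Algorithm.* Since $(V,\emptyset)$ fails, $p$ wins $V$. If $p$ is a majority winner, it always wins one part and the final round, so we reject. Otherwise $p$ wins by a clause.

Splitting off a single $r$-vote, for $r\neq p$, leads to a final round between $p$ and $r$. Hence $p$ beats every other candidate that tops a vote, and wins every final round it reaches. A successful partition is therefore a balanced one in which $p$ wins neither part.

If $n\leq4$, we have tried everything. Otherwise the clause is clause 3, since for any other clause a balanced partition into $4$ and $n-4$ votes has two inactive parts and succeeds. Every nonempty part of a balanced partition is thus coded, with distinct tops in its $B$.

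If $h=2k$, the code is some $\Pi_x$, and we succeed by splitting it into a key and its complement. Suppose $h<2k$. If the code of one part is a key, then $h>k$, since the code of $V$ is not a key. The other part then has $h-k\in[k/2,k)$ $p$-votes, so $p$ wins it. Thus success is possible exactly if $h=h_1+h_2$ for nonnegative integers $h_1,h_2\notin I_k$.

*Hard instance.* Take $k$ of type 3 and $m=10k$. Let $V$ be coded for $p$ with code $\Pi_x$, with distinct tops in $B$, and with $p$ third in every vote that it does not top. Again $p$ beats all other tops, so success requires a balanced partition in which $p$ wins neither part.

Let the parts have $h_1\leq h_2$ $p$-votes. If $h_1<k/2$, then $p$ wins the larger part. If $k/2\leq h_1<k$, it wins the smaller. So the successful partitions are exactly the balanced ones that split $\Pi_x$ into two keys. ❑

**Proof, constructive case.** *Algorithm.* We reject if there are at most two $p$-votes, since a part won by $p$ would then have at most four votes. Splitting off one $p$-vote fails, so the other $n-1$ votes elect some $q\neq p$ that $p$ does not beat. Hence $p$ loses whenever $q$ wins a part. We reject if $q$ is a majority winner of $V$. Otherwise $q$ tops $\lfloor n/2\rfloor$ votes.

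Suppose $n$ is odd. Then $q$ won those $n-1$ votes by a clause. It was not clause 3, because two $p$-votes were among them. Splitting off two $p$-votes and one $q$-vote therefore leaves $q$ a contender at an inactive size. This small partition succeeds, a contradiction. So $n$ is even and $q$ is a contender in $V$.

We claim that success is possible exactly if the following easily tested condition holds.

> $(*)$ We have $m=10k$ with $k$ of type 4. The election is coded for $q$, its code is a puzzle $\Pi_x$, and $B$ has at least three distinct tops. At least $k$ $p$-votes rank $q$ last.

Assume $(*)$. Let $V_1$ consist of $k$ such $p$-votes and of $k$ $q$-votes whose code numbers form a key. In these $q$-votes both $p$ and $q$ precede $z$, so deleting either gives $z$ the same position. In these $p$-votes $z$ is second. So $p$ leads $V_1$ and wins it by 4b. The other part has $2k$ votes, has $q$ as a contender, and is not a dead heat. It has no winner, and so $p$ wins the final round.

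Conversely, let a partition succeed, with $p$ winning $V_1$. It is balanced for $q$, so $V_1$ is a dead heat between $p$ and $q$. As the partition is not small, $p$ wins $V_1$ by 4b.

Take any $p$-vote $u$ and $q$-vote $v$ of $V_1$. Then $p$ wins $\{u,v\}$ by 4a, so $V-\{u,v\}$ elects someone other than $p$. That must be $q$, since $q$ tops half of those votes and $p$ tops some. But $q$ does not lead, being last in the other $p$-votes of $V_1$. So clause 4c applies, and $V$ has $2k$ $q$-votes.

The candidate $z$ is the same for all $u$ and $v$, because it is determined by any vote topped by neither $p$ nor $q$. Given $z$, each requirement for being coded involves at most two votes, and any two votes survive together for some choice of $u$ and $v$. So $V$ is coded for $q$, and $(*)$ follows.

*Hard instance.* Take an election satisfying $(*)$ for the given $x$, with exactly $k$ $p$-votes. It is a positive instance, as shown above. In a successful partition $p$ wins a dead heat against $q$. It cannot do so by 4a, for then $q$ wins the other part by 4c. So it does so by 4b, and the $q$-votes of that part exhibit a key inside $\Pi_x$. ❑

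#### 4.1.4 Theorem 3.1, Partition of Candidates Cases

We treat partition and run-off partition together. In a partition $(D,C-D)$, the part $D$ always holds a first round.

We write *champion* for majority winner, so that the proof can be reused for Condorcet winners. Either kind of champion beats all its opponents and remains champion when some of them are removed. A candidate with half of the first places prevents anyone else from being champion.

**Proof.** We begin with a decoding fact. Suppose $C-\{p\}$ spells the long word for $x$, for a contender $q$, with blocks $S_1,\dots,S_\ell$. Call the voters $A$-voters and $B$-voters accordingly, and let $c$ be the first entry of $S_\ell$.

> **Fact.** Let $K\subseteq C-\{p\}$. If $K\cup\{p\}$ spells a short word for $p$, then that word is $2,e(x),e(y),1$ for a solution $y$ of this $x$. Moreover, $a,b\in K$, and every $A$-voter ranks $p$ above all block members. If $q\in K$, then every $B$-voter ranks $c$ above $q$.

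To prove this, let $A',B',a',b'$ and the blocks $K_1,\dots,K_\ell$ witness the short word. An $A$-voter and a $B$-voter disagree on many pairs from $K$, and two $A$-voters disagree on none. The two orders of $B'$ disagree on exactly one pair. So $B'$ comes from the $B$-voters and $A'$ from the $A$-voters.

If $q\in K$, then $q$ is the first entry of $K_1$. So $q\notin\{a',b'\}$, which forces $\{a',b'\}=\{a,b\}$. Two block members share a block exactly if the two kinds of voters order them alike. As $|K_1|=2$, the sets $K_i-\{q\}$ are therefore nonempty subsets of $\ell$ different blocks, in order. Hence $K_i-\{q\}\subseteq S_i$.

Neither of $e(0)$ and $e(1)$ is entrywise at most the other, so the short word is a word for $x$. Next, $K_1$ equals $S_1$ or contains $q$, which gives the statement about $A$-voters. Finally, if $q\in K$, then $B$-voters rank $q$ below $K_2$, and hence below $c$. This proves the Fact.

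*Algorithm.* Try all partitions having a part with at most two candidates, and assume that they fail. In particular $(C-\{p\},\{p\})$ fails, so $C-\{p\}$ elects some $q$ that $p$ does not beat. Suppose some partition succeeds. Note that $p$ wins every round in which it takes part.

First, $q$ is not champion of $C-\{p\}$. If it were, it would survive until it met $p$. Then $p$ would have to win that round by a clause, contrary to Lemma 4.1(3). So $q$ wins $C-\{p\}$ by a clause.

Second, $p$ wins some round by a clause. Otherwise $p$ is always champion and never meets $q$. So $q$ fails to win a first round on some $D\subsetneq C-\{p\}$. Take $t\in C-\{p\}-D$. It meets $p$, so $p$ beats $t$. The set $C-\{p,t\}$ contains $D$, so it has no champion, and its size is inactive by Lemma 4.1(4). So $(C-\{p,t\},\{p,t\})$ succeeds, a contradiction.

Let $K\cup\{p\}$ be any round that $p$ wins by a clause. It omits at least two candidates of $C$, since otherwise the partition has a part of size at most two. So two different numbers of candidates are active for this $n$. By Lemma 4.1(4), either $n=2$ or $n$ is a scale of type 5.

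If $n=2$, then $p$ leads $K\cup\{p\}$ and so beats two candidates. Neither is $q$, so one of them, $t$, tops neither vote on $C-\{p\}$. Again $(C-\{p,t\},\{p,t\})$ succeeds, a contradiction.

So $n=k$ has type 5, $C-\{p\}$ spells a long word for $q$, and every round that $p$ wins by a clause spells a short word. We reject unless the first two of these statements hold. If they do, we claim that success is possible exactly if

- (i) every $A$-voter ranks $p$ above all block members, and
- (ii) every $B$-voter ranks $c$ above $q$.

Condition (i) is necessary by the Fact. Suppose a partition succeeds although (ii) fails. By the Fact, $p$ never meets $q$, so $q$ fails to win some first round $D$. Nobody else wins $D$, by Lemma 4.1(2). So the round that $p$ wins by a clause is $C-D$, and $a,b\notin D$. But then on $D$ all $A$-voters and some $B$-voter rank $q$ first. So $q$ wins $D$, a contradiction.

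Now assume (i) and (ii), and let $y$ solve $x$. Form $K$ from $a$, $b$, and the blocks, shortened to the lengths $2,e(x),e(y),1$ with $c$ omitted. Then $p$ wins $K\cup\{p\}$, as champion or by clause 5. The remaining $k+2$ candidates include $q$, which tops half of the votes and ties with $c$. Their round has inactive size and no winner, so the partition succeeds.

*Hard instance.* Take $n=k$ of type 5. Let $C-\{p\}$ spell the long word for $x$, with the $B$-voters ranking $q$ last. Insert $p$ first for $A$-voters and last for $B$-voters. Conditions (i) and (ii) hold, so the instance is positive.

Here $p$ beats nobody. It wins no round containing $q$, because $q$ would form a first block of length one. So in a successful partition $q$ is eliminated in a first round $D$ that has no winner. This requires $|D|\geq2$ and $D\subsetneq C-\{p\}$. Then $p$ wins $C-D$, which has between $2$ and $7k+6$ candidates and so spells a short word. The Fact yields a solution of $x$. ❑

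This completes the proof of Theorem 3.1.

#### 4.1.5 Theorem 3.3

We reuse Lemma 4.2 to break plurality ties.

**Proof.** Elect the candidates with the most first places, with one exception. Suppose $(n,m)=(k,10k)$, and $w$ shares the highest score with another candidate and is last in more than half of the votes. Let $U$ be $V$ with $w$ deleted. Drop $w$ if $k$ has type 1 and $U$ is unsolved, or if $k$ has type 2 and $U$ is solved.

At most one candidate is dropped, so a winner remains. Moving a winner up either makes it the only plurality winner, or preserves all scores and its $U$ without giving it more last places. So the system is monotone, and the other fairness conditions are clear. As before, assume that some vote can be free.

*Constructive algorithm.* Find a successful action for ordinary plurality, and reject if there is none. For bribery this is done by repeatedly moving a vote from a strongest rival to $p$ [FHH09]. We may assume that some free vote ranks $p$ first. If necessary, rewrite the rest of that vote by Lemma 4.2 so that $p$ is not dropped.

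*Destructive algorithm.* Success requires that some rival $r$ outscore $p$, or that $r$ equal $p$'s score at an exceptional size while $p$ is last in more than half of the votes. To test this, rank $r$ first and $p$ last in all free votes. Classify the original votes by whether their top is $p$, $r$, or neither, and by whether $p$ is last. Try all numbers of bribes in each class.

In the case of equal scores, use Lemma 4.2 on one free vote to ensure that $p$ loses. Keep the top $r$ if $r$ tops another vote. If it does not, an unused top serves equally well.

*Hard instances.* Start from $U_x$. For the constructive case, take $k$ of type 1 and insert $p$ first in $0.4k-2$ votes not topped by $a$, and last in all others. For the destructive case, use type 2 and $0.4k+2$ such votes. Allow one bribe, or let one manipulator replace an $a$-vote (constructive case) or a $p$-vote (destructive case).

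The best the attacker can do is to equalize the scores of $p$ and $a$. It then succeeds exactly if $U$ is solved, which Lemma 4.2 makes possible. ❑

#### 4.1.6 Theorem 3.4

Seven of the ten actions follow from the work above. The other three need new systems.

**Proof, partition of candidates cases.** Elect the Condorcet winner, or a contender that satisfies clause 5. This system is fair, weakly resolute, and Condorcet-consistent. The proof in Section 4.1.4 applies with "champion" meaning Condorcet winner. ❑

**Proof, manipulation and destructive bribery cases.** Elect the Condorcet winner and the $\mathcal E_R$ winner. These coincide when both exist, so the system is fair and Condorcet-consistent.

For constructive manipulation, first test whether ranking $p$ first makes it a Condorcet winner. If not, run the algorithm for $\mathcal E_R$.

For the destructive actions, assume that some vote can be free. For each rival $d$, rank $p$ last in as many free votes as possible, bribing voters who prefer $p$ to $d$ first. Reject if $p$ remains a Condorcet winner for every $d$. Otherwise $p$ is left with at most half of the first places. If it has exactly half, rewrite one free vote as in Section 4.1.2, keeping $p$ last.

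The hard instances of Section 4.1.2 still work. In the constructive one, $p$ can never become a Condorcet winner. In the destructive ones, the action from Lemma 4.2 leaves $p$ last in half of the votes and so still succeeds. ❑

**Proof, constructive bribery case.** Elect the Condorcet winner if there is one. Otherwise elect every candidate that tops a vote and is not *blocked*. Here $w$ is blocked if $(n,m)=(k,10k)$ for a scale $k$, the profile $U$ obtained by deleting $w$ is unsolved, and in $U$ every candidate loses to some other by a margin of at least two. Moving $w$ up preserves $U$ and creates no other Condorcet winner. It follows that the system is fair.

*Algorithm.* Assume that the budget is positive. Call a bribery *promising* if it has at least one free vote, all free votes rank $p$ first, and afterwards no candidate other than $p$ is a Condorcet winner. If success is possible, then moving $p$ up gives a promising bribery.

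Conversely, a promising bribery succeeds unless $p$ is blocked. In that case rewrite one free vote to make $U$ solved. Margins change by at most two, so no rival becomes a Condorcet winner. It therefore suffices to find a promising bribery.

If initially no rival is a Condorcet winner, move $p$ to the top of one vote. Otherwise let $c\neq p$ be the Condorcet winner. We claim that a promising bribery exists exactly if there are a set $F\supseteq\{p,c\}$ of at most four candidates and a bribery, with $p$ first in all free votes, after which each member of $F-\{p\}$ fails to beat some other member of $F$.

Given these, move $F$ to the front of each free vote, keeping its order. Then $c$ still beats everyone outside $F$, so the bribery is promising.

Conversely, take a promising bribery. If $c$ no longer beats $p$, use $F=\{p,c\}$. Otherwise move $c$ up in the free votes, one place at a time, towards second place. No step creates a Condorcet winner other than $c$, and $c$ eventually becomes one. Just before that happens, $c$ beats everyone except one candidate $d$, and $d$ fails to beat some $f\neq d$. Use $F=\{p,c,d,f\}$.

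For each $F$, the claimed condition depends only on how many votes with each order on $F$ are removed and added. There are polynomially many possibilities, and we try them all.

*Hard instance.* Append $p$ to the end of every vote of $U_x$ and allow one bribe. Whatever the bribe, $p$ is not a Condorcet winner, and every other candidate loses to $a$, $b$, or $c$ by at least two. So a bribe succeeds exactly if it ranks $p$ first and makes $U$ solved. ❑

**Proof, destructive partition of voters cases.** For $m=10k$ with $k$ a scale, call an election *regular* for a contender $w$ if

- all votes of $A$ are equal, with top $z$ say;
- all votes of $B$ have the same top; and
- the positions of $z$ in the votes of $B$ fit.

Elect the Condorcet winner if there is one. Elect both candidates in a two-candidate tie. Elect a contender if the election is regular for it, $h\in I_k$, and the positions do not form a key.

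This system is fair and Condorcet-consistent. For $m\geq3$ it has at most one winner, because a winning contender's votes are all equal and its rival's are all different. So TP and TE coincide.

*Algorithm.* If $p$ does not win $V$, use $(V,\emptyset)$. Otherwise nobody beats $p$, so $p$ wins any final round it reaches. We need a partition in which $p$ wins neither part.

Call a part *plain* if some rival ties or beats $p$ in it, and it is not regular for $p$ with $h\in I_k$. The parts that $p$ does not win are the plain ones and the regular ones whose positions form a key. We run two polynomial-time searches.

The first looks for two plain parts. Choose the two rivals. Choose up to three votes for each part, which suffice to witness any failure of the three conditions of regularity. Classify the other votes by whether they are $p$-votes and by how they compare $p$ with each rival. Try all ways of dividing the number of votes in each class between the parts.

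The second search tries every part that is regular for $p$ and omits at most one $r$-vote, where $r$ is the common top of its $B$. Such a part is determined by $r$, the omitted vote, and the common order of its $A$.

Suppose both searches fail but $(V_1,V_2)$ succeeds. Then one part, say $V_1$, carries a key, with rival top $r$, and $V_2$ contains at least two $r$-votes. Let $d$ tie or beat $p$ in $V_2$. Move one $r$-vote from $V_2$ to $V_1$. Also move a $p$-vote if $V_2$ has one. If it has none, move one further vote that ranks $p$ above $d$, if there is such a vote.

The enlarged $V_1$ is plain: $r$ ties or beats $p$ in it, and either $p$ is not a contender or $h=k+1$. In the reduced $V_2$, $d$ still ties or beats $p$. Since the first search failed, the reduced $V_2$ is regular for $p$. So a $p$-vote was moved and an $r$-vote remains. Hence all of $V$ is a dead heat between $p$ and $r$.

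Since $p$ wins $V$, it follows that $V$ is regular with $h\in I_k$ and $h>k$. So $V_2$ is regular with $h-k\in[k/2,k]$ $p$-votes. As $p$ does not win it, it carries a key, and the positions in $V$ form a whole puzzle.

Conversely, if $V$ is regular for $p$ and its positions form $\Pi_x$, a balanced split into a key and its complement succeeds. So after the two searches we need only test this condition.

*Hard instance.* Take such a $V$ for the given $x$. By the count in the destructive case of Section 4.1.3, the successful partitions are exactly the balanced ones that split $\Pi_x$ into two keys. ❑

### 4.2 Proofs for Section 3.2

We know nothing about the system's behavior in the absence of a Condorcet winner, and the attacker can create ties by forming a part of even size. We therefore use an odd number of voters, so that one part is always odd. If the given formula is unsatisfiable, every odd part will have a Condorcet winner that keeps $p$ from winning.

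**Proof of Theorem 3.5.** Let $\varphi$ be a 3CNF formula with $\nu\geq1$ variables. Take $\nu+3$ copies of it on disjoint variables. Let $N=\nu(\nu+3)$, and let $\Lambda$ be the set of all $2N$ literals. The *requirements* of a copy are its clauses and its pairs of complementary literals. Let $\mathcal Q$ consist of all unions of two requirements from different copies.

If $\varphi$ is satisfiable, the $N$ true literals of an assignment satisfying all copies meet every $Q\in\mathcal Q$ at least twice. On the other hand, a set that meets every $Q$ meets all requirements of all copies but at most one. If $\varphi$ is unsatisfiable, such a set has at least $(\nu+2)(\nu+1)=N+2$ elements.

*Voters.* The voters are the literals, two further sets $H$ and $H'$ of size $N+2$ each, and one more voter $z$. So $n=4N+5$. Fix a two-element set $G\subseteq H$. Let $T_1,\dots,T_t$ list the sets
$$H,\qquad \Lambda\cup G,\qquad (H-G)\cup Q\quad(Q\in\mathcal Q).$$
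Define $T'_1,\dots,T'_t$ in the same way from $H'$, negating every literal of each $Q$. All these sets have at most $2N+2<n/2$ elements.

> **Fact.** If each $T_j$ contains a strict majority of some voter set $S$, then $\varphi$ is satisfiable. The same holds for the sets $T'_j$.

Indeed, $H$ contains a majority of $S$, so $|S\cap\Lambda|\leq N+1$. Two majorities of $S$ intersect, and $\Lambda\cup G$ intersects $(H-G)\cup Q$ in exactly $Q$. So $S\cap\Lambda$ meets every $Q$, and $\varphi$ is satisfiable. For the $T'_j$, negate the literals.

*Candidates and votes.* The *left* candidates are $c_1,\dots,c_t,p$, and the *right* candidates are $d_1,\dots,d_t,q$. Voter $v$ orders the left candidates as follows: first the $c_j$ with $v\notin T_j$, by increasing $j$; then $p$; then the $c_j$ with $v\in T_j$, by decreasing $j$. Thus $c_j$ is above all of $c_{j+1},\dots,c_t,p$ if $v\notin T_j$, and below all of them otherwise. The right candidates are ordered in the same way, using the $T'_j$.

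Let $X$ consist of $H$ and the positive literals, and let $Y$ consist of $H'$ and the negative literals. Voters in $X$ put all left candidates above all right ones, and voters in $Y$ do the opposite. Voter $z$, who lies in no $T_j$ or $T'_j$, votes
$$c_1>\cdots>c_t>d_1>\cdots>d_t>p>q.$$

The majority relation of the whole electorate is exactly this order. Within a side, this holds because each $T_j$ and $T'_j$ is a minority. Across sides, it holds because $|X|=|Y|$. So every nonempty final round has a Condorcet winner, namely the finalist that $z$ ranks highest.

*Suppose $\varphi$ is satisfiable.* Let $V_1$ consist of $H$, the true literals, and $z$. Let $V_2$ consist of $H'$ and the false literals. Each $T_j$ contains at least $N+2$ of the $2N+3$ voters in $V_1$, and so does $X$. Hence $p$ is the Condorcet winner of $V_1$. Each $T'_j$ contains at least $N+2$ of the $2N+2$ voters in $V_2$, and so does $Y$. Hence $q$ is the Condorcet winner of $V_2$. Then $p$ is the only winner of the final round.

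*Suppose $\varphi$ is unsatisfiable.* Every partition has a part $S$ of odd size. By the Fact, there is a least $j$ such that $T_j$ does not contain a strict majority of $S$. Since $|S|$ is odd, a strict majority lies outside $T_j$. So in $S$ the candidate $c_j$ beats all later left candidates, and by the minimality of $j$ it beats all earlier ones. Likewise some $d_i$ beats all other right candidates in $S$.

If $|S\cap X|\geq|S\cap Y|$, then $Y$ is a strict minority of $S$, and $c_j$ is the Condorcet winner of $S$. Otherwise $Y$ contains at least half of $S$, hence a strict majority, and $d_i$ is the Condorcet winner. Under both TP and TE, a candidate that $z$ ranks above $p$ reaches the final round. So $p$ is not a winner, whatever happens in the other part.

This proves NP-hardness. If the winner problem is in P, it is an NP question whether a partial partition extends to a successful one. An oracle for the NP-hard decision problem answers such questions, so a successful partition can be built one voter at a time. ❑

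## 5 Related Work

The closest work is [HHM12], from which we take the twelve actions and the idea of making an attack exhibit a solution to a problem known to have one. Choosing one object from each of many pairs by means of a partition is also their device. The underlying complexity theory goes back to Borodin and Demers [BD76]. Condition 1 of Corollary 3.2 is equivalent to the Borodin-Demers Condition of [HHM12] (see [FFNR03]), so the equivalence of conditions 1 and 3 is their Theorem 3.5. Condition 2 is the new part.

Carleton et al. [CCH+22] compare the search problems of control types that coincide as decision problems. Chavrimootoo et al. [CCF+26] use axioms to determine when control types coincide as sets. These questions differ from ours, which is whether axioms close the gap between search and decision. Obraztsova, Elkind, and Hazon [OEH11] showed that polynomial-time tie-breaking rules can make manipulation NP-hard. We also place the difficulty in the tie-breaking rule, but must keep decision easy.

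Constructive control by partition of voters was known to be NP-hard for particular Condorcet-consistent systems, including Condorcet voting [BTT92, FHHR09], Copeland voting [FHHR09], and Schulze voting [MS12]. We know of no earlier proof that covers all of them. On each side of our reduction the votes are caterpillar group-separable; hardness results for group-separable preferences were given by Faliszewski, Karpov, and Obraztsova [FKO20]. Treating a whole class of Condorcet-type systems at once, on a domain without majority cycles, is familiar from the bribery results of Brandt et al. [BBHH15]. Trying each rival in turn in destructive problems for Condorcet voting follows [HHR07].

## 6 Conclusions

Anonymity, neutrality, monotonicity, Pareto optimality, and majority consistency together do not close the gap between search and decision. If any system separates for one of the twelve actions, then one system with all these properties separates for all twelve. Condorcet consistency closes the gap for exactly two of them.

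Two limits of these results should be noted. First, the systems of Theorems 3.1 and 3.4 may elect nobody, as absolute-majority and Condorcet voting themselves may. Theorem 3.3 avoids this for manipulation and bribery, but we do not know whether one fair system that always has a winner can handle all twelve actions. Second, our tie-breaking rules are built for the purpose. Whether a system in actual use separates search from decision remains open.
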